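\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\veps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}

\title[Short twins and discordant layouts]{Short twins and discordant layouts: \\ a counterexample to Gawron's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
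Twins in a permutation are two disjoint subsequences that form the same pattern. Gawron conjectured that every permutation of $n$ letters has twins of length $\Omega(n^{2/3})$, as a random permutation does. We disprove this conjecture, constructing permutations whose longest twins have length $O\big(n^{2/3}(\log\log n/\log n)^{1/6}\big)$. The proof studies the matching that joins corresponding points of twins. Our permutations are built from columns, most pairs of which can carry few edges of such a matching.
\end{abstract}

\maketitle

\section{Introduction}

We think of a permutation $\sigma$ of $[n]=\{1,\ldots,n\}$ both as the word $\sigma(1)\cdots\sigma(n)$ and as the set of \emph{points} $(i,\sigma(i))$ in the plane. Two subsequences form the same \emph{pattern} if their letters are in the same relative order. Our subject is the size of the largest pattern that must occur twice, on disjoint sets of points.

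\begin{defn}
\emph{Twins} of length $k$ in $\sigma$ are two disjoint subsequences, each with $k$ letters, that form the same pattern. Let $t(\sigma)$ be the greatest length of twins in $\sigma$, and let $t(n)$ be the minimum of $t(\sigma)$ over all permutations of $[n]$.
\end{defn}

For example, $361$ and $572$ are twins in $3561742$; see Figure~\ref{fig:twins}.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.42]
\draw[gray!50,very thin] (1,1) grid (7,7);
\draw[thick] (1,3)--(2,5); \draw[thick] (3,6)--(5,7); \draw[thick] (4,1)--(7,2);
\foreach \z in {(1,3),(3,6),(4,1)} {\fill \z circle (0.22);}
\foreach \z in {(2,5),(5,7),(7,2)} {\draw[thick,fill=white] \z circle (0.22);}
\fill[gray] (6,4) circle (0.15);
\end{tikzpicture}
\caption{Twins in $3561742$, with corresponding points joined.}
\label{fig:twins}
\end{figure}

Halving a longest monotone subsequence shows that $t(n)=\Omega(n^{1/2})$. In the other direction, Gawron~\cite{Gawron} proved that $t(n)=O(n^{2/3})$ by considering a random permutation, and he proposed that this is the truth (see also~\cite{DGR}).

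\begin{conj}[Gawron]\label{conj:gawron}
$t(n)=\Omega(n^{2/3})$.
\end{conj}

Dudek, Grytczuk and Ruci\'nski~\cite{DGR} supported the conjecture by proving it for almost all permutations, up to a logarithmic factor. Bukh and Rudenko~\cite{BR} removed that factor, and also proved that $t(n)=\Omega(n^{3/5})$. To our knowledge, neither their lower bound nor Gawron's upper bound has been improved.

The problem is an analogue of that of twins in words~\cite{APP,BZ}, and is tied to the study of common subsequences in sets of permutations~\cite{BBH}. It also belongs with work on permutations in which few patterns are repeated~\cite{BHT,Hegarty,Miller}.

We show that Conjecture~\ref{conj:gawron} is false. Our main result (Theorem~\ref{thm:main}) is the bound
\[
t(n)\;=\;O\bigg(n^{2/3}\Big(\frac{\log\log n}{\log n}\Big)^{1/6}\bigg).
\]
So random permutations are not extremal, even up to a constant factor. We do not determine the exponent of $t(n)$, which remains between $3/5$ and $2/3$.

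Our approach has a parallel in the \emph{chain graph} of Bevan, Homberger and Tenner~\cite{BHT}. Given two occurrences of a pattern, they join the points that play the same role. They show that the resulting edges interleave both horizontally and vertically, and that increasing and decreasing parts of the graph obstruct one another. Their occurrences omit only a few points. We examine the same matching when the occurrences are small and disjoint. Interleaving survives when the points are grouped into columns or rows, so the matching can be studied at several resolutions. We then arrange that, on nearly any two columns, it is forced to compare something increasing with something decreasing.

The difficulty is that columns of the same kind cannot be opposed to one another, and might agree far better than random ones. We use many kinds of column, each of which hides its monotone structure from its own kind and exposes it to all the others.

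Three ideas are borrowed. The order of the points within a row modifies an algebraic construction of Beame, Blais and Huynh-Ngoc~\cite{BBH}. The function $\Lambda$ with which we compare columns is a discrete form of the functional of Deuschel and Zeitouni~\cite{DZ}. Giving the members of a family widely separated scales is a device familiar from the work of Bukh and Ma~\cite{BM}. All the facts that we need about these are proved below.

Section~\ref{sec:matchings} introduces twin matchings and the function $\Lambda$. In Section~\ref{sec:layouts} we construct the layouts of our columns and prove that they are discordant (Theorem~\ref{thm:layouts}). In Section~\ref{sec:construction} we assemble the permutation and dispose of some exceptional edges, and in Section~\ref{sec:bound} we count those that remain. We end with some questions. Throughout, implied constants are absolute.

\section{Matching the points of twins}\label{sec:matchings}

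We start with a name for the interleaving property.

\begin{defn}
Let $X$ and $X'$ be finite totally ordered sets, and call the elements of $X\times X'$ \emph{cells}. A \emph{staircase} is a set of cells that contains no two cells $(x,x')$ and $(y,y')$ with $x<y$ and $x'>y'$.
\end{defn}

The cells of a staircase can be listed so that neither coordinate ever decreases, and at least one coordinate increases at each step. This gives the following.

\begin{obs}\label{obs:stair}
A staircase has fewer than $|X|+|X'|$ cells, and there are at most $2^{|X|+|X'|}$ maximal staircases. Among any $2k$ cells of a staircase, there are $k$ with distinct first coordinates or $k$ with distinct second coordinates.
\end{obs}

\begin{defn}
A \emph{twin matching} in $\sigma$ is a set of ordered pairs of points, called \emph{edges}, in which no point occurs twice, and which is a staircase with respect to both the horizontal and the vertical order of the points.
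\end{defn}

\begin{obs}
The largest twin matching in $\sigma$ has $t(\sigma)$ edges. Discarding edges, or reversing all of them, leaves a twin matching. If the points are grouped into intervals of the horizontal order, or of the vertical order, then the pairs of intervals joined by edges form a staircase.
\end{obs}

We need three first moment estimates for staircases in random structures.

\begin{lem}\label{lem:lcs}
Two independent uniformly random orders on a set of size at most $K$ agree on some subset of size at least $4\sqrt K$ with probability at most $2^{-4\sqrt K}$.
\end{lem}
\begin{proof}
For $k=\lceil4\sqrt K\rceil$, the expected number of $k$-subsets on which they agree is at most $K^k/k!^2\leqs(e^2K/k^2)^k\leqs2^{-k}$.
\end{proof}

\begin{lem}\label{lem:orders}
Let $K\geqs1$, and let $F\subseteq X\times X'$ have at most $K$ cells, at most $\sqrt K$ of which share any one coordinate. Order $X$ and $X'$ independently and uniformly at random. With probability at least $1-2e^{-\sqrt K}$, no staircase contains more than $26\sqrt K$ cells of $F$.
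\end{lem}
\begin{proof}
Let $k=\lceil12\sqrt K\rceil$, and suppose that $F$ has $d_y$ cells with second coordinate $y$. Consider $k$ cells with distinct first coordinates, $k_y$ of which have second coordinate $y$. They form a staircase with probability $\prod_y k_y!/k!$. Hence, with $z=1/(2\sqrt K)$, the expected number of such staircases in $F$ is at most
\[
\frac1{k!}\sum_{(k_y)}\prod_y d_y^{k_y}\;\leqs\;\frac{z^{-k}}{k!}\prod_y\frac1{1-zd_y}\;\leqs\;\frac{z^{-k}e^{2zK}}{k!}\;\leqs\;2^{-k}e^{\sqrt K}\;\leqs\;e^{-\sqrt K}.
\]
The same holds with the coordinates exchanged. Now apply Observation~\ref{obs:stair}.
\end{proof}

\begin{lem}\label{lem:words}
Let $Z_1,\ldots,Z_M$ be independent uniformly random letters from an alphabet of size $S\leqs M^2$. With probability $1-O(2^{-M/\sqrt S})$, every staircase in $[M]^2$ contains $O(M/\sqrt S)$ cells $(r,r')$ with $r\neq r'$ and $Z_r=Z_{r'}$.
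\end{lem}
\begin{proof}
Let $k=\lceil6M/\sqrt S\rceil$. From $4k$ such cells we can select $k$ with, say, distinct second coordinates, and with $r'-r$ of constant sign. Reveal the letters from left to right if this sign is positive, and from right to left otherwise. Each of the $k$ equalities is decided by a different letter $Z_{r'}$, so they all hold with probability $S^{-k}$. Necessarily $k\leqs M$, and the number of staircases with $k$ cells and distinct second coordinates is at most $\binom Mk\binom{M+k}k\leqs(2e^2M^2/k^2)^k\leqs(S/2)^k$.
\end{proof}

We also use the following form of Chernoff's bound. If $Z$ is a sum of independent random variables with values in $[0,\beta]$, then $\mathbb Ee^{Z/\beta}\leqs e^{2\mathbb EZ/\beta}$, so
\begin{equation}\label{eq:chernoff}
\mathbb P\big(Z>2\,\mathbb EZ+T\beta\big)\;\leqs\;e^{-T}.
\end{equation}

Our last definition in this section measures how long an increasing sequence one should expect among random points with a given density.

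\begin{defn}
Let $\nu$ assign a nonnegative \emph{mass} to each cell of $X\times X'$. Its \emph{score} is
\[
\Lambda(\nu)\;=\;\max\sum_{\xi\in\mathcal C}\sqrt{\nu(\xi)\,\rho(\xi)\,\rho'(\xi)}.
\]
The maximum is over staircases $\mathcal C$ and nonnegative weights $\rho,\rho'$ on $\mathcal C$ such that $\rho$ sums to at most $1$ over the cells with any given first coordinate, and $\rho'$ sums to at most $1$ over those with any given second coordinate.
\end{defn}

\begin{lem}\label{lem:score}
The score has the following properties.
\begin{enumerate}
\item[(a)] It is monotone and subadditive, and $\Lambda(c\nu)=\sqrt c\,\Lambda(\nu)$.
\item[(b)] If $X$ and $X'$ are divided into intervals, then $\Lambda(\nu)$ is at most the greatest sum of the scores of the restrictions $\nu|_{I\times I'}$ along a staircase of pairs of intervals $(I,I')$.
\item[(c)] Cells of total mass at most $H$ that use at most $S$ first coordinates, or at most $S$ second coordinates, contribute at most $\sqrt{SH}$ to the sum defining $\Lambda$.
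\item[(d)] Suppose that $\nu$ arises from $\bar\nu$ by splitting each element of $X'$ into $R$ consecutive elements, the mass of each cell being shared equally. Then $\Lambda(\nu)\leqs\Lambda(\bar\nu)$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) follow directly from the definition. Part (c) is the Cauchy--Schwarz inequality, since no weight exceeds $1$. For (d), take a weighted staircase for $\nu$. Give a cell of $\bar\nu$ the weights $\sum\rho$ and $\frac1R\sum\rho'$, summing over those of its parts that lie in the staircase. These weights are admissible, and by the Cauchy--Schwarz inequality the sum has not decreased.
\end{proof}

\section{Constructing discordant layouts}\label{sec:layouts}

Our permutation will be cut into $B$ horizontal \emph{bands}, numbered $0,\ldots,B-1$. A layout prescribes how the bands are ordered within one column, and a coupling records how a twin matching joins the bands to one another.

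\begin{defn}
A \emph{layout} is a map $\kappa$ from the bands to a totally ordered set of at most $B$ \emph{slots}. A \emph{coupling} is a nonnegative $B\times B$ matrix $w$, supported on a staircase, whose row and column sums are at most $1$. Given a coupling and two layouts $\kappa,\kappa'$, we put a mass on pairs of slots by
\[
\nu_w(x,x')\;=\sum_{\kappa(b)=x,\ \kappa'(b')=x'}w(b,b').
\]
\end{defn}

By Lemma~\ref{lem:score}(c), the score of $\nu_w$ is at most $B$. Columns in uniformly random order behave as if it had order $\sqrt B$. The aim of this section is to find $J$ types of random layout for which the score is $O(\sqrt B)$ when the types are equal, and $O(\sqrt{B/J})$ when they differ.

Let $J$ be a sufficiently large integer, and set
\[
T=J^3,\qquad p=J^7,\qquad P=p^{5J},\qquad A=P^{20J},\qquad B=A^{31}=J^{21700J^2}.
\]
For $j\in[J]$, set
\[
h_j=P^{4(J-j)+1},\qquad \beta_j=ph_j,\qquad N_j=P^{8j},\qquad \alpha_j=N_j^2P^3\beta_j.
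\]
Apart from $T$, these are all powers of $p$, and $p^2\beta_j\leqs\alpha_j\leqs A$.

An \emph{$h$-block} is a set of bands of the form $\{ih,\ldots,(i+1)h-1\}$. We call the $A$-blocks \emph{regions}, the $\alpha_j$-blocks \emph{$j$-windows}, the $\beta_j$-blocks \emph{$j$-teeth}, and the $p^3h_j$-blocks \emph{$j$-stretches}. For a band $b$, define two digits,
\[
a_j(b)=\floor{b/h_j}\bmod p\qquad\text{and}\qquad d_j(b)=\floor{p^2b/h_j}\bmod p^5 .
\]

\begin{obs}\label{obs:digits}
On a $j$-tooth, $a_j$ is weakly increasing and takes each value $h_j$ times. On a $j$-stretch, $d_j$ is weakly increasing and takes each value $h_j/p^2$ times. If $i<j$, then each $j$-stretch lies within an $i$-tooth, and $a_i$ and $d_i$ are constant on it.
\end{obs}

\begin{defn}\label{defn:layout}
A \emph{random layout of type $j$} is produced by the following choices, all uniform and independent.
\begin{enumerate}
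\item[(i)] Each $j$-window owns $N_j$ \emph{tiles}. Each $j$-tooth, with all its bands, is assigned to one of the tiles of its window.
\item[(ii)] Each $j$-tooth receives a shift $\phi\in\bbZ_p$. If $j<J$, then each $(j+1)$-stretch receives shifts $\psi_{j+1},\ldots,\psi_J\in\bbZ_{p^5}$. Using the shifts of the tooth and stretch that contain it, a band $b$ has \emph{level}
\[
\big(\phi-a_j(b),\ \psi_{j+1}+d_{j+1}(b),\ \ldots,\ \psi_J+d_J(b)\big)\;\in\;\bbZ_p\times\bbZ_{p^5}^{J-j}.
\]
\item[(iii)] The set of all tiles is put in a random order.
\end{enumerate}
A slot is a pair consisting of a tile and a level, and each band is mapped to its own tile and level. Slots are ordered by tile, and then lexicographically by level, using least nonnegative residues.
\end{defn}

There are $P_j=p^{1+5(J-j)}\leqs P$ levels. Since $N_jP_j\leqs\alpha_j$, each region accounts for at most $A$ slots, and so for at most $A$ tiles.

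A layout of type $j$ thus descends at the scale $h_j$, and ascends at the finer scales $h_{j+1},\ldots,h_J$. The numbers $N_j$ are chosen so that two tiles of the same type in corresponding windows share very many teeth, whose shifts average out. Tiles of different types share very few, and on each of these one layout ascends while the other descends.

For the rest of the section, the coupling $w$ is fixed, and $\kappa$ and $\kappa'$ are independent random layouts. An event is \emph{very likely} if it has probability $1-O(B^{-5})$. As $e^{-T}\leqs B^{-7}$, it is very likely that $O(B^2)$ applications of \eqref{eq:chernoff} all succeed.

A \emph{hit} is a pair of tiles, one from each layout, to which $\nu_w$ gives positive mass. The hits do not depend on the choices in (iii). So Lemmas~\ref{lem:orders} and~\ref{lem:score}(b) yield the following.

\begin{obs}\label{obs:hits}
Let $K\geqs A^{30}$. Suppose that there are at most $K$ hits, and that each tile is in at most $\sqrt K$ of them. Then, very likely, $\Lambda(\nu_w)$ is at most $26\sqrt K$ times the greatest score of the restriction of $\nu_w$ to a hit.
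\end{obs}

We say that $w$ is \emph{tame} if it joins each region, on either side, to at most $A^{11}$ regions. Then each tile is in at most $A^{12}$ hits, so the condition on tiles in Observation~\ref{obs:hits} holds automatically.

\begin{lem}\label{lem:tame}
We can write $w=w_1+w_2+w_3$, where $w_3$ is tame and, whatever the types of the layouts, very likely $\Lambda(\nu_{w_1})+\Lambda(\nu_{w_2})\leqs\sqrt{B/J}$.
\end{lem}
\begin{proof}
The pairs of regions joined by $w$ form a staircase, so there are fewer than $2A^{30}$ of them. On each side, therefore, at most $2A^{12}$ regions are joined to more than $A^{18}$ regions. Let $w_1$ consist of the entries that involve such a region. On each side, these regions account for at most $2A^{13}$ slots and carry mass at most $2A^{13}$. Hence $\Lambda(\nu_{w_1})\leqs4A^{13}$, by Lemma~\ref{lem:score}(c).

Let $w_2$ consist of those remaining entries that lie in a pair of regions of total mass at most $A^{-10}$. It has at most $2A^{32}$ hits, and each tile is in at most $A^{19}$ of them. Each hit has score at most $\sqrt{A\cdot A^{-10}}$. With $K=A^{38}$, Observation~\ref{obs:hits} gives $\Lambda(\nu_{w_2})\leqs26A^{29/2}$. The two bounds sum to less than $A^{15}\leqs\sqrt{B/J}$.

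What is left is tame, because a region carries mass at most $A$.
\end{proof}

We now treat layouts of equal type.

\begin{lem}\label{lem:same}
If $w$ is tame and both layouts have type $j$, then very likely $\Lambda(\nu_w)=O(\sqrt B)$.
\end{lem}
\begin{proof}
Write $D=N_jP_j$ for the number of slots belonging to a window, and note that $T\beta_j\leqs\alpha_j/D^2$. Each band goes to each slot of its window with probability $1/D$, and different teeth behave independently.

Fix slots $x$ and $x'$ of the two layouts. Let $Z$ be the mass that $w$ places between $\kappa^{-1}(x)$ and the window of $x'$. This is a sum over teeth of independent variables in $[0,\beta_j]$, and its mean is at most $\alpha_j/D$. So \eqref{eq:chernoff} gives $Z\leqs3\alpha_j/D$. Given $\kappa$, the mass $\nu_w(x,x')$ is another such sum, with mean $Z/D$. Hence, very likely, $\nu_w(x,x')\leqs7\alpha_j/D^2$ for all $x$ and $x'$.

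A staircase has fewer than $2P_j$ cells within a hit, so each hit has score at most $2P_j\sqrt{7\alpha_j}/D\leqs6\sqrt{\alpha_j}/N_j$. Fewer than $2B/\alpha_j$ pairs of windows are joined by $w$, so Observation~\ref{obs:hits} applies with $K=2BN_j^2/\alpha_j$, and gives the result.
\end{proof}

The next lemma is the source of our saving.

\begin{lem}\label{lem:different}
If $w$ is tame and the layouts have different types, then very likely $\Lambda(\nu_w)=O(\sqrt{B/J})$.
\end{lem}
\begin{proof}
By symmetry, assume that $\kappa$ has type $i$ and $\kappa'$ has type $j>i$. In this proof, a \emph{stretch} is a $j$-stretch on the side of $\kappa$, and a \emph{tooth} is a $j$-tooth on the side of $\kappa'$. Each stretch lies in a single tile of $\kappa$. Call a tooth \emph{simple} if $w$ joins it to at most one stretch. Write $w=w_{\mathrm s}+w_{\mathrm c}$, where $w_{\mathrm s}$ consists of the entries that involve simple teeth.

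First, we show that a hit involves few teeth. By \eqref{eq:chernoff}, very likely each tile $\theta$ of $\kappa$ contains at most $3\alpha_i/N_i$ bands. Condition on such a $\kappa$, and fix tiles $\theta$ and $\theta'$ of the two layouts. Let $m_\tau\leqs\beta_j$ be the mass that $w$ places between the bands of $\theta$ and the tooth $\tau$, and put $\veps=h_j/p$. The sum of $\min(m_\tau,\veps)$ over the teeth assigned to $\theta'$ has mean at most
\[
\frac{3\alpha_i}{N_iN_j}\;=\;3P^3\,ph_j\,P^{-4(j-i)}\;\leqs\;\veps .
\]
Very likely, then, this sum is at most $(T+2)\veps$ for all $\theta$ and $\theta'$. Thus each hit has at most $T+2$ \emph{heavy} teeth, meaning teeth with $m_\tau\geqs\veps$, and its other teeth carry total mass at most $(T+2)\veps$.

Secondly, we show that only the first coordinate of a level of $\kappa'$ matters. Let $\nu$ be either $\nu_{w_{\mathrm s}}$ or $\nu_{w_{\mathrm c}}$. Form $\bar\nu$ by merging those slots of $\kappa'$ that agree in their tile and in the first coordinate of their level. Each tile of $\kappa'$ now has $p$ \emph{merged slots}, each made from $R=p^{5(J-j)}$ slots. Suppose that $j<J$, and condition on everything but the shifts $\psi$ of $\kappa'$. Each entry of $\nu$ is then a sum, over $(j+1)$-stretches, of independent variables in $[0,p^3h_{j+1}]$. Its mean is $1/R$ times the corresponding entry of $\bar\nu$. Very likely, then, $\nu\leqs2\bar\nu/R+Tp^3h_{j+1}$ in every cell. By Lemma~\ref{lem:score}(a) and (d), on each hit
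\begin{equation}\label{eq:merge}
\Lambda(\nu)\;\leqs\;\sqrt2\,\Lambda(\bar\nu)+2P\sqrt{Tp^3h_{j+1}}\;\leqs\;\sqrt2\,\Lambda(\bar\nu)+\sqrt{h_j}.
\end{equation}
If $j=J$, then $\nu=\bar\nu$, and the outer inequality is trivial.

Thirdly, we claim that the part of $\bar\nu$ coming from one simple tooth $\tau$ has score at most $4\sqrt{h_j}$. Let $\Sigma$ be the stretch joined to $\tau$. By Observation~\ref{obs:digits}, the bands of $\Sigma$ agree in all the coordinates of their level that precede $\psi_j+d_j$. Cut $\Sigma$ where $\psi_j+d_j$ wraps around modulo $p^5$, and cut $\tau$ where $\phi-a_j$ wraps around modulo $p$. This gives at most four pairs of pieces. Within such a pair, a larger value of $d_j$ means a later slot of $\kappa$, while a larger value of $a_j$ means an earlier merged slot of $\kappa'$.

Each cell of positive mass in a pair of pieces determines its values of $d_j$ and $a_j$. Suppose that two such cells differ in both values. Since $w$ is supported on a staircase, the cell with the larger $d_j$ also has the larger $a_j$. So it is later in $\kappa$ and earlier in $\kappa'$, and the two cells cannot lie on one staircase. It follows that the cells of positive mass on a staircase all have the same $a_j$, or all have the same $d_j$. In the first case they use one merged slot and have mass at most $h_j$. In the second they use at most $p$ merged slots and have mass at most $h_j/p^2$. Either way they contribute at most $\sqrt{h_j}$, by Lemma~\ref{lem:score}(c), which proves the claim.

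Now consider $w_{\mathrm s}$. On a hit, the heavy teeth contribute at most $4(T+2)\sqrt{h_j}$ to $\Lambda(\bar\nu)$, and the other teeth at most $\sqrt{p(T+2)\veps}$. By \eqref{eq:merge}, each hit has score $O(T\sqrt{h_j})$. There is at most one hit for each tooth, so Observation~\ref{obs:hits} with $K=B/\beta_j$ gives
\[
\Lambda(\nu_{w_{\mathrm s}})\;=\;O\big(T\sqrt{B/p}\big)\;=\;O\big(\sqrt{B/J}\big).
\]

Finally, consider $w_{\mathrm c}$. A hit has mass $O(T\beta_j)$, so by \eqref{eq:merge} and Lemma~\ref{lem:score}(c) its score is $O(\sqrt{pT\beta_j})$. If a tooth is joined to $u\geqs2$ stretches, then $u\leqs2(u-1)$. The numbers $u-1$ sum to less than the number of stretches, because $w$ is supported on a staircase. So there are at most $K=2B/(p^2\beta_j)$ hits, and $\Lambda(\nu_{w_{\mathrm c}})=O(\sqrt{TB/p})=O(\sqrt{B/J})$.
\end{proof}

Together, Lemmas~\ref{lem:tame}, \ref{lem:same} and~\ref{lem:different} give what we set out to prove.

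\begin{thm}\label{thm:layouts}
There is a constant $C_0$ such that the following holds for all large $J$ and every coupling $w$. For independent random layouts of types $i$ and $j$, with probability at least $1-B^{-4}$,
\[
\Lambda(\nu_w)\;\leqs\;\begin{cases}C_0\sqrt B, & \text{if $i=j$, and}\\[2pt] C_0\sqrt{B/J}, & \text{if $i\neq j$.}\end{cases}
\]
\end{thm}

\section{Constructing permutations with short twins}\label{sec:construction}

Fix a sufficiently small constant $\eta>0$, and let $n$ be large. From now on, an event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. Let $J$ be the largest integer for which $B\leqs n^{\eta/2}$, so that
\begin{equation}\label{eq:J}
J\;=\;\Theta\big(\sqrt{\log n/\log\log n}\big).
\end{equation}
Choose a prime $s$ between $n^{4\eta}$ and $2n^{4\eta}$, and put $g=\ceil{\sqrt s}$ and $q=s^3$. Let $V$ be the set of the $q$ polynomials of degree at most two over $\bbF_s$, and write $Df$ for the derivative of $f\in V$. Put $L=\lceil n^{2/3-\eta}/q\rceil$ and $m=Lq\sim n^{2/3-\eta}$. Let $M$ be the least multiple of $B$ for which $Mq\geqs n$, so that $Mq\sim n$.

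\begin{defn}\label{defn:sigma}
The random permutation $\sigma$ is produced by the following choices, which are independent and, apart from the layouts, uniform.

There are $m$ \emph{columns}, indexed by the pairs $c=(\mu,f)\in[L]\times V$, and placed in a random order. We call $\mu$ the \emph{label} of $c$. Each column receives a type in $[J]$, and then a random layout $\kappa_c$ of that type.

There are $M$ \emph{rows}, numbered from bottom to top and divided into $B$ consecutive bands of equal size; $b(r)$ is the band of row $r$. Each row receives a label in $[L]$, an element $\gamma_r\in\bbF_s$, and a total order $\prec_r$ on $\bbF_s$.

The points of $\sigma$ are the pairs $(c,r)$ for which $c=(\mu,f)$ and $r$ have the same label. Horizontally, they are ordered by column, and then by the slot $\kappa_c(b(r))$. Vertically, they are ordered by row, then by the position of $f(\gamma_r)$ in $\prec_r$, and then by $\floor{Df(\gamma_r)/g}$, where $Df(\gamma_r)$ is read as a least nonnegative residue. In each direction, remaining ties are broken by independent random numbers in $[0,1]$ attached to the pairs $(c,r)$.
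\end{defn}

Each row has $q$ points, so $\sigma$ has size $Mq$. Call a twin matching \emph{spread} if all its endpoints lie in different rows, and each of its edges joins two different columns. The rest of this section shows that we need only consider spread matchings.

We begin with the edges that lie within a column. The layouts do not control these, and it is for their sake that the rows have an algebraic order.

\begin{lem}\label{lem:column}
With high probability, every twin matching in $\sigma$ has $O(n^{2/3-\eta/2})$ edges with both ends in the same column.
\end{lem}
\begin{proof}
Such an edge joins two different rows $r$ and $r'$ with the same label. Each row orders $V$, and the edges from $r$ to $r'$ correspond to a set $W\subseteq V$ on which the two orders agree. In bounding $|W|$, we apply Lemma~\ref{lem:lcs} to polynomially many sets, always with $K\geqs g$. With high probability, all these applications succeed.

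Suppose that $\gamma=\gamma_r$ and $\gamma'=\gamma_{r'}$ are different. For $f\in W$, the pairs $(f(\gamma),f(\gamma'))$ form a staircase with respect to $\prec_r$ and $\prec_{r'}$, so there are fewer than $2s$ of them. The polynomials giving one such pair differ by multiples of $(x-\gamma)(x-\gamma')$. Among them, therefore, $Df(\gamma)$ takes each value once, and $Df(\gamma)+Df(\gamma')$ is constant modulo $s$. It follows that
\[
\floor{Df(\gamma)/g}+\floor{Df(\gamma')/g}
\]
takes at most four values. Different cells of a staircase have different coordinate sums, so these two integer parts take at most four pairs of values on $W$. Each such pair comes from at most $g$ polynomials, which the two rows order independently at random. Hence $|W|\leqs2s\cdot4\cdot4\sqrt g=O(s^{5/4})$.

Suppose instead that $\gamma_r=\gamma_{r'}=\gamma$. The orders $\prec_r$ and $\prec_{r'}$ agree on the values $f(\gamma)$ with $f\in W$, so there are at most $4\sqrt s$ of these. For each of them, $\floor{Df(\gamma)/g}$ takes at most $g$ values, and each of those comes from at most $sg$ polynomials. Hence $|W|\leqs4\sqrt s\cdot g\cdot4\sqrt{sg}=O(s^{7/4})$.

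The pairs of rows joined by edges form a staircase. By Lemma~\ref{lem:words}, with high probability every staircase has $O(M/\sqrt L)$ pairs of different rows with the same label, and $O(M/\sqrt{Ls})$ pairs that also have $\gamma_r=\gamma_{r'}$. So the number of edges in question is
\[
O\big(ML^{-1/2}s^{5/4}\big)\;=\;O\big(n\,m^{-1/2}s^{-1/4}\big)\;=\;O\big(n^{2/3-\eta/2}\big).\qedhere
\]
\end{proof}

For the other exceptional edges, we need to know that a staircase of columns repeats few labels.

\begin{lem}\label{lem:labels}
With high probability, the following hold for every staircase $\mathcal C$ of pairs of different columns.
\begin{enumerate}
\item[(a)] There are $O(q\sqrt L)$ labels $\mu$ for which $\mathcal C$ contains a pair of columns both labelled $\mu$.
\item[(b)] There is a set $Y$ of at most $n^{4/9+O(\eta)}$ labels with this property. If $(c_1,c_1')$ and $(c_2,c_2')$ in $\mathcal C$ have the same pair of labels $(\mu,\mu')$, with $c_1\neq c_2$ and $c_1'\neq c_2'$, then $\mu$ or $\mu'$ is in $Y$.
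\end{enumerate}
\end{lem}
\begin{proof}
Any $k$ pairs made from $2k$ different columns form a staircase with probability $1/k!$. For (a), choose one pair for each of $k$ labels. The expected number of choices that form a staircase is at most $(Lq^2)^k/k!^2$, which tends to zero for $k=\lceil4q\sqrt L\rceil$.

For (b), consider the pairs of labels $(\mu,\mu')$ that are repeated in the manner described and have $\mu\neq\mu'$. Take a maximal family of them in which no label occurs twice. A family of size $k$ gives $2k$ pairs made from $4k$ different columns. The expected number of such configurations that form a staircase is at most $(L^2q^4)^k/(k!\,(2k)!)$, which tends to zero for $k=\lceil4L^{2/3}q^{4/3}\rceil$. Let $Y$ consist of the labels in the family, together with those in (a).
\end{proof}

\begin{lem}\label{lem:row}
With high probability, every twin matching in $\sigma$ has at most $n^{1/2+O(\eta)}$ edges with both ends in the same row.
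\end{lem}
\begin{proof}
Such an edge joins two different columns with the same label. By Lemma~\ref{lem:labels}(a), these edges use $O(q^3\sqrt L)$ pairs of columns, and so $O(Bq^3\sqrt L)$ pairs of slots. With high probability, each label is given to at most $2M/L$ rows. The edges joining one pair of slots correspond to a set of these rows on which the random orders within the two slots agree. By Lemma~\ref{lem:lcs}, with high probability this set always has size $O(\sqrt{M/L})$. The total is $O(Bq^3\sqrt M)$.
\end{proof}

\begin{lem}\label{lem:spread}
With high probability, the following holds. If a twin matching in $\sigma$ has $k_0$ edges, none of which lies within a row or a column, then it contains a spread matching with at least $k_0/4-n^{5/8+O(\eta)}$ edges.
\end{lem}
\begin{proof}
Let $k=2\lceil n^{5/8}\rceil$. We first rule out two kinds of twin matching with $k$ edges. In both, the second points lie in different rows, none of which contains a first point.

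Specify each point by its row and its polynomial. Once the first points are specified, there are at most $\binom Mkq^k$ ways to specify the second points. Condition on the columns and on the rows of the first points. The vertical order determines the matching, and hence the horizontal order required of the second points. Their labels are independent, so each falls in any given one of the at most $mB$ slots with probability at most $1/L$. Summing over the numbers $v_x$ that fall in each slot $x$, we see that the required order has probability at most
\[
L^{-k}\sum_{(v_x)}\prod_x\frac1{v_x!}\;\leqs\;\frac{(qB)^k}{k!}.
\]
So the expected number of ways to complete a given set of first points is at most $(e^2Mq^2B/k^2)^k=n^{(-1/4+O(\eta))k}$.

In the first kind of matching, the first points lie in different rows, and have their labels in some set $Y$ of the size given in Lemma~\ref{lem:labels}(b). There are $e^{o(k)}$ sets $Y$. For each, the expected number of sets of first points is at most $\binom Mkq^k(|Y|/L)^k\leqs n^{(11/72+O(\eta))k}$. In the second kind, the first points lie in $k/2$ rows, two in each. The number of sets of first points is then at most $\binom M{k/2}q^k=n^{(3/16+O(\eta))k}$. Both $11/72$ and $3/16$ are less than $1/4$, so with high probability neither kind occurs.

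Now take a matching as in the statement. By considering a random colouring, we can colour the rows red and blue so that at least a quarter of its edges go from a red row to a blue row. Discard the others. What remains is a bipartite multigraph on the rows, with degrees at most $q$.

By Lemma~\ref{lem:labels}(b), every edge that is parallel to another has an end whose label is in $Y$. If there were $4qk$ such edges, then, after reversing the matching if necessary, we could greedily select a matching of the first kind. So we may discard all these edges, at a cost of less than $4qk$.

In the resulting simple graph, take a maximal family of vertex-disjoint paths with two edges. It has fewer than $k$ members, since otherwise $k/2$ of them would have centres of the same colour and would give, possibly after reversal, a matching of the second kind. Every edge that is not isolated has an end within distance one of this family, so there are at most $3q^2k$ such edges. The isolated edges form a spread matching.
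\end{proof}

\section{Bounding the length of twins from above}\label{sec:bound}

It remains to count spread matchings, and here we use the layouts. Order the slots of all the columns from left to right; there are at most $mB$ of them. For a coupling $w$, define a mass $\nu^*_w$ on pairs of these slots as follows. On the slots of two different columns $c$ and $c'$, it is the mass $\nu_w$ determined by $\kappa_c$ and $\kappa_{c'}$. On pairs of slots from the same column, it is zero.

\begin{lem}\label{lem:global}
With high probability, $\Lambda(\nu^*_w)=O(m\sqrt{B/J})$ for all couplings $w$ simultaneously.
\end{lem}
\begin{proof}
Rounding the entries of a coupling up to multiples of $1/B$, and then halving them, gives another coupling. So, at the cost of a factor $\sqrt2$, we need only consider the at most $(2B+1)^{B^2}$ couplings whose entries are multiples of $1/(2B)$.

Fix one of these, and call a pair of different columns \emph{bad} if the bound in Theorem~\ref{thm:layouts} fails for it. Let $k=\lceil6m/B^2\rceil$. Disjoint pairs are independent, so the probability that some staircase contains $k$ disjoint bad pairs is at most $\binom mk^2B^{-4k}\leqs4^{-k}$. Since $k\geqs n^{1/2}$, with high probability this happens for none of our couplings. Then, for each staircase of columns, there is a set of at most $2k$ columns that meets all its bad pairs.

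Now take a weighted staircase of pairs of slots. It passes through fewer than $2m$ pairs of columns, so its total mass is at most $2mB$. By Lemma~\ref{lem:score}(c), its cells in bad pairs contribute at most $2\sqrt{2kB\cdot2mB}=O(m)$. The other pairs of columns with different types contribute at most $2mC_0\sqrt{B/J}$. By Lemma~\ref{lem:words}, with high probability every staircase has $O(m/\sqrt J)$ pairs of different columns with the same type, and each of these that is not bad contributes at most $C_0\sqrt B$.
\end{proof}

\begin{lem}\label{lem:count}
With high probability, every spread matching in $\sigma$ has $O(n^{2/3}J^{-1/3})$ edges.
\end{lem}
\begin{proof}
Condition on the order and layouts of the columns, assuming that they satisfy Lemma~\ref{lem:global}. Let $\Lambda^*=O(m\sqrt{B/J})$ be the bound that it provides. We estimate the expected number of spread matchings with $k$ edges.

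Fix $2k$ different rows $r_1<\cdots<r_k$ and $r'_1<\cdots<r'_k$, the $i$th edge to join $r_i$ to $r_i'$. Write $b_i=b(r_i)$ and $b_i'=b(r_i')$. Let $k_b$ be the number of $i$ with $b_i=b$, and let $k'_b$ be the number with $b_i'=b$. Put
\[
\omega_i\;=\;\frac1{k_{b_i}+k'_{b_i'}},
\]
and let $w(b,b')$ be the sum of the $\omega_i$ for which $(b_i,b_i')=(b,b')$. Then $w$ is a coupling.

Say that a cell \emph{suits} $i$ if it consists of the slots $\kappa_c(b_i)$ and $\kappa_{c'}(b_i')$ of two different columns $c$ and $c'$. Thus $\nu^*_w(\xi)$ is the sum of the $\omega_i$ over those $i$ that $\xi$ suits. A spread matching on our rows is determined by a choice, for each $i$, of a cell that suits $i$. The chosen cells must lie on a staircase.

Suppose that each cell $\xi$ is chosen $v_\xi$ times. By Observation~\ref{obs:stair}, there are at most $4^{mB}\cdot2^{k+2mB}$ possibilities for the vector $(v_\xi)$. For a given vector, the number of ways to choose the cells is at most
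\begin{equation}\label{eq:choices}
\prod_i\omega_i^{-1}\cdot\prod_\xi\frac{\nu^*_w(\xi)^{v_\xi}}{v_\xi!}.
\end{equation}
Indeed, on expanding $\nu^*_w(\xi)^{v_\xi}$, each set of $v_\xi$ indices that $\xi$ suits appears $v_\xi!$ times, weighted by the product of its $\omega_i$.

Next we find the probability that a choice yields a twin matching. The $2k$ rows have the required labels with probability $L^{-2k}$. Suppose that the slot $x$ receives $v_x$ first points and $v'_x$ second points. The first and second points must induce the same horizontal order on the edges. That order must list the cells in their order along the staircase, so there are $\prod_\xi v_\xi!$ possibilities for it. Ties within slots are broken independently, so the probability that we seek is
\begin{equation}\label{eq:prob}
L^{-2k}\,\frac{\prod_\xi v_\xi!}{\prod_xv_x!\,\prod_xv'_x!}.
\end{equation}

For a chosen cell $\xi=(x,x')$, put $\rho(\xi)=v_\xi/v_x$ and $\rho'(\xi)=v_\xi/v'_{x'}$. These weights are admissible in the definition of the score. Using $v!\geqs(v/e)^v$, and then the inequality of arithmetic and geometric means, we obtain
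\[
\frac{\prod_\xi\nu_w^*(\xi)^{v_\xi}}{\prod_xv_x!\,\prod_xv'_x!}\;\leqs\;e^{2k}\prod_\xi\bigg(\frac{\sqrt{\nu^*_w(\xi)\rho(\xi)\rho'(\xi)}}{v_\xi}\bigg)^{2v_\xi}\;\leqs\;\Big(\frac{e\Lambda^*}k\Big)^{2k}.
\]
So the product of \eqref{eq:choices} and \eqref{eq:prob} is at most $\prod_i\omega_i^{-1}\cdot\big(e\Lambda^*/(Lk)\big)^{2k}$.

We must still sum over the rows. There are at most $4^{k+B}$ possibilities for the numbers $k_b$ and $k'_b$, and these determine the $\omega_i$. For each possibility, the number of choices of rows, multiplied by $\prod_i\omega_i^{-1}$, is at most
\[
\prod_i\frac{eM}{Bk_{b_i}}\cdot\frac{eM}{Bk'_{b_i'}}\cdot\big(k_{b_i}+k'_{b_i'}\big)\;=\;\prod_i\frac{e^2M^2}{B^2}\Big(\frac1{k_{b_i}}+\frac1{k'_{b_i'}}\Big)\;\leqs\;\Big(\frac{2e^2M^2}{Bk}\Big)^k.
\]
The last step holds because the $k$ terms in parentheses sum to at most $2B$.

Altogether, since $Mm/L=Mq\sim n$, the expected number of spread matchings with $k$ edges is at most
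\[
16^{mB}\,4^B\bigg(\frac{16e^4M^2(\Lambda^*)^2}{BL^2k^3}\bigg)^k\;\leqs\;16^{mB}\,4^B\Big(\frac{Cn^2}{Jk^3}\Big)^k,
\]
for some constant $C$. Take $k=\lceil(2Cn^2/J)^{1/3}\rceil$. Then $mB=O(n^{2/3-\eta/2})=o(k)$, so this expectation tends to zero.
\end{proof}

Our main result now follows.

\begin{thm}\label{thm:main}
As $n\to\infty$,
\[
t(n)\;=\;O\bigg(n^{2/3}\Big(\frac{\log\log n}{\log n}\Big)^{1/6}\bigg).
\]
\end{thm}
\begin{proof}
For large $n$, some outcome $\sigma$ of Definition~\ref{defn:sigma} satisfies the conclusions of Lemmas~\ref{lem:column}, \ref{lem:row}, \ref{lem:spread} and~\ref{lem:count}. For this permutation,
\[
t(\sigma)\;\leqs\;O\big(n^{2/3-\eta/2}\big)+n^{1/2+O(\eta)}+n^{5/8+O(\eta)}+O\big(n^{2/3}J^{-1/3}\big).
\]
As $\eta$ is small, the last term dominates, and \eqref{eq:J} puts it in the stated form. Any $n$ points of $\sigma$ form a permutation of $[n]$ whose twins are no longer.
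\end{proof}

\begin{cor}
Conjecture~\ref{conj:gawron} is false.
\end{cor}

\section{Directions for further research}

The principal problem left open is to find the exponent of $t(n)$.

\begin{question}
Is there an $\veps>0$ for which $t(n)=O(n^{2/3-\veps})$?
\end{question}

In our argument, every error term is already smaller than $n^{2/3}$ by a power of $n$. The obstacle is that each type of layout needs scales of its own, so that $J$ is at most logarithmic in $B$. This suggests a question about layouts alone.

\begin{question}
Is there an $\veps>0$ such that, for infinitely many $B$, some random layout has the following property? For every coupling $w$, two independent copies of it satisfy $\Lambda(\nu_w)\leqs B^{1/2-\veps}$ with probability at least $1-B^{-4}$.
\end{question}

Finally, one can ask for $r$ pairwise disjoint occurrences of a pattern. A first moment calculation shows that, in a random permutation, their length is at most of order $n^{r/(2r-1)}$.

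\begin{question}
For each fixed $r\geqs3$, are there permutations in which any $r$ pairwise disjoint occurrences of a pattern have length $o(n^{r/(2r-1)})$?
\end{question}

\end{document}
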